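\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}

\newcommand{\pr}{\noindent{\bf Proof}. }
\newcommand{\res}{\noindent{\bf Remarks}. }
\newcommand{\done}{\hfill$\Box$\bigskip}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\cH}{{\cal H}}
\newcommand{\cS}{{\cal S}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\ex}[1]{\langle #1\rangle}

\begin{document}

\title{A collar estimate for the transition amplitudes\\ of massive bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Dimock's theorem that the correlation functions of the massive scalar field on the Riemann sphere define trace class amplitudes with a sewing property. The main estimate is one finite dimensional Gaussian integral, controlled by the energy of a function on a flat cylinder. It holds for every positive mass and gives an explicit Hilbert-Schmidt bound.
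\end{abstract}

\section{Introduction}

Segal's axioms \cite{Seg04}, \cite{Gaw99} ask that a surface with boundary circles determine an operator between tensor powers of one Hilbert space, and that sewing correspond to composition. Dimock \cite{Dim06} obtained such operators from the correlation functions of the massive scalar field on a sphere with marked discs. His main result is that they are Hilbert-Schmidt. The sewing identity and a trace class property are then deduced from it. The proof uses a change of mass, hypercontractivity, estimates on products of Sobolev projections, and second quantization. It needs a mass which is large in terms of the metric and the number of discs.

Amplitudes for all masses and general surfaces were later constructed by Pickrell \cite{Pic08}, Kandel \cite{Kan15} and Lin \cite{Lin24}; see \cite{GKRV21} for Liouville theory. These authors treat the Dirichlet-to-Neumann map as a pseudodifferential operator. They then appeal to the equivalence theory of infinite dimensional Gaussian measures, or its Fock space counterpart, and normalize with zeta determinants.

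Here we prove Dimock's theorem without any of these tools. We keep finitely many Fourier modes of the field on the boundary circles and compare two Gaussian densities for them. One comes from the given surface, the other from the doubled discs. The inverse covariances are minimal energies, and the cylinders around the circles bound these from both sides. The bounds are independent of the number of modes, and the Schwarz inequality does the rest.

The ingredients are old. The reduction to the circles is Nelson's Markov property \cite{Nel73}, in the way it is used in \cite{Dim06}. The splitting of the inverse covariance into an inside and an outside part appears in \cite{Pic08}. Comparison with Dirichlet and Neumann conditions is standard in constructive field theory \cite{GRS76}, and the $\tanh$ and $\coth$ bounds on a cylinder are familiar from the Steklov problem \cite[section 2.7]{CGGS22}. What we add is the observation that these bounds alone give the Hilbert-Schmidt estimate (lemma \ref{key}). The sewing argument is essentially Dimock's and is included with full proofs.

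We recover theorems 1--3 and corollary 1 of \cite{Dim06}, with no restriction on the mass. The separate results of that paper on massless fields (see also \cite{Dim08}) are not discussed.

\section{Preliminaries}

\subsection{metrics}\label{metrics}

A \textit{surface} $M$ is a compact Riemannian two-manifold without boundary, not necessarily connected. Discs are closed and have smooth boundary. A \textit{collar of width $d$} for a disc $D\subset M$ with boundary $C$ is an isometrically embedded cylinder
\[
[-d,d]\times(\bbR/2\pi\bbZ),\qquad dt^2+ds^2,
\]
with $C=\{t=0\}$, with $\{t<0\}$ inside $D$ and $\{t>0\}$ outside. A disc with a collar has a smooth double $\hat D$, made of two copies of $D$ joined along $C$. The reflection exchanging the copies is denoted $\theta$. Discs $D_1,\dots,D_n$ are \textit{$d$-separated} if they have collars of width $d$ and remain disjoint when the collars are added to them.

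The setting of \cite{Dim06} is a special case. On the Riemann sphere $\bbC_\infty$ let $D_0=\{|z|\le1\}$, $D_0'=\{|z|\ge1\}$ and $C_0=\{|z|=1\}$. Fix a conformal metric $\ga_0$ which is invariant under rotations and under $\theta(z)=1/\bar z$, and which equals $|z|^{-2}|dz|^2$ for $e^{-d}\le|z|\le e^d$. Then $D_0$ has the collar $z=e^{t+is}$ and its double is $(\bbC_\infty,\ga_0)$.

A \textit{sphere with standard discs} consists of a conformal metric $\ga$ and discs $D_i=\alpha_i^{-1}(D_0)$, where the $\alpha_i$ are M\"obius transformations. It is required that the sets $\alpha_i^{-1}\{|z|\le e^d\}$ be disjoint and that $\ga=\alpha_i^*\ga_0$ on the $i$th set. Standard discs are therefore $d$-separated.

\subsection{energy}

Fix the squared mass $\mu>0$. With $\sigma$ the area measure, the energy in a region $Y$ is
\[
E_Y(u,v)=\int_Y(\nabla u\cdot\nabla v+\mu uv)\,d\sigma,\qquad E_Y(u)=E_Y(u,u).
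\]
This is our inner product on the real Sobolev space $H^1(Y)$. We let $H^{-1}(M)$ be the dual of $H^1(M)$, with the dual inner product $(\cdot,\cdot)_{-1}$. A function $f$ gives the functional $u\mapsto\int fu\,d\sigma$, whose squared norm is $(f,(-\Delta+\mu)^{-1}f)_{L^2}$.

Let $\{e_k\}_{k\in\bbZ}$ be a real orthonormal basis of $L^2(\bbR/2\pi\bbZ)$ with $-e_k''=k^2e_k$. On a cylinder define
\[
\ell_k(u)=\int_0^{2\pi}u(0,s)e_k(s)\,ds .
\]
These functionals are continuous on $H^1$ by the trace theorem. Put $\om_k=\sqrt{k^2+\mu}$ and
\[
a_k=\om_k\tanh(d\om_k),\qquad b_k=\om_k\coth(d\om_k),\qquad
K=\prod_{k\in\bbZ}\coth(d\om_k).
\]
The product is finite because $\coth(d\om_k)-1$ decays exponentially.

\begin{lem}\label{collar}
Let $Y=[0,d]\times(\bbR/2\pi\bbZ)$.
\begin{enumerate}
\item Every $u\in H^1(Y)$ satisfies $E_Y(u)\ge\sum_ka_k\ell_k(u)^2$.
\item For every finitely supported sequence $(x_k)$ there is a smooth $u$, vanishing at $t=d$, with $\ell_k(u)=x_k$ and $E_Y(u)=\sum_kb_kx_k^2$.
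\end{enumerate}
\end{lem}

\pr For $u=\sum_ku_k(t)e_k(s)$ we have $E_Y(u)=\sum_k\int_0^d(u_k'^2+\om_k^2u_k^2)\,dt$. Consider the $k$th term with $u_k(0)=x_k$. The functions
\[
x_k\frac{\cosh\om_k(d-t)}{\cosh\om_kd},\qquad x_k\frac{\sinh\om_k(d-t)}{\sinh\om_kd}
\]
solve $w''=\om_k^2w$. Integration by parts shows that their energies are $a_kx_k^2$ and $b_kx_k^2$. It also shows that the first is orthogonal in energy to every function vanishing at $t=0$, so it is the minimizer. The second vanishes at $t=d$. \done

\section{Massive fields}

\subsection{fields}

The field on $M$ is the centered Gaussian family $\phi(f)$, $f\in H^{-1}(M)$, with covariance $(f,h)_{-1}$. Its expectation is written $\ex{\cdots}_M$, or $\ex{\cdots}_\ga$ when $M=(\bbC_\infty,\ga)$. For a closed set $B$, the $\phi(f)$ with $\supp f\subset B$ generate a $\sigma$-algebra $\Sigma_B$ and an algebra of complex polynomials $\cS_B$. We use the standard fact that $\cS_B$ is dense in $L^p(\Sigma_B)$ for $1\le p<\infty$ \cite[chapter 2]{Jan97}.

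Let $D$ be a disc with a collar and with boundary $C$. The restriction $H^1(M)\to H^1(D)$ is onto, and its kernel is the closure of $C_c^\infty(M\setminus D)$. So the functionals supported in $D$ form the dual of $H^1(D)$, with an equivalent norm. Thus an element of $\cS_D$ makes sense in every surface containing $D$, and an isometry $j:D\to\tilde D$ induces a map $j^*:\cS_{\tilde D}\to\cS_D$.

The $\ell_k$ span a dense subspace of the functionals supported on $C$. Indeed a function annihilated by all $\ell_k$ has zero trace on $C$, so it is an $H^1$ limit of smooth functions vanishing near $C$. It is then annihilated by every functional supported on $C$.

\begin{lem}[Markov property]\label{markov}
There is a linear projection $R:\cS_D\to\cS_C$, depending only on $D$, with the following property. In any surface $M\supset D$, with $D'=\overline{M\setminus D}$, the conditional expectation of $F\in\cS_D$ given $\Sigma_{D'}$ is $RF$. Moreover $\Sigma_D$ and $\Sigma_{D'}$ are conditionally independent given $\Sigma_C$.
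\end{lem}

\pr For $f$ supported in $D$, let $u\in H^1_0(D)$ represent the restriction of $f$ to $H^1_0(D)$. Put
\[
f^\circ=E_D(u,\cdot),\qquad f^\partial=f-f^\circ .
\]
These depend only on $D$, and $f^\partial$ is supported on $C$. In $M$ the functional $f^\circ$ is represented by $u$ extended by zero, so $(f^\circ,h)_{-1}=h(u)$ for all $h$. Taking $h$ supported in $D'$ shows that the variables $\phi(f^\circ)$ are independent of $\Sigma_{D'}$. Taking $h=f^\circ$ shows that the variance of $\phi(f^\circ)$ is $E_D(u)$, so their joint law depends only on $D$.

Define $RF$ by substituting $\phi(f)=\phi(f^\circ)+\phi(f^\partial)$ in $F$ and integrating out the $\phi(f^\circ)$. This is the required conditional expectation. The last assertion holds since $\Sigma_D$ is generated by $\Sigma_C$ and the $\phi(f^\circ)$. \done

\subsection{a standard Hilbert space}\label{hilbert}

On the double $\hat D$ let $\Theta F=\overline{\theta^*F}$. The reflection fixes each $\ell_k$, so on $\cS_C$ the map $\Theta$ is just complex conjugation. Applying lemma \ref{markov} to both halves of $\hat D$ gives
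\begin{equation}\label{rp}
\ex{(\Theta F)\,G}_{\hat D}=\ex{\overline{RF}\,RG}_{\hat D},\qquad F,G\in\cS_D .
\end{equation}
The Hilbert space $\cH_D$ is obtained from $\cS_D$ with this nonnegative form by dividing out the null vectors and completing. The class of $F$ is $\nu F$. By (\ref{rp}), the map $\nu F\mapsto RF$ identifies $\cH_D$ with $L^2(\Sigma_C)$ for the field on $\hat D$. The standard Hilbert space is $\cH=\cH_{D_0}$, with the metric $\ga_0$.

\subsection{the problem}

A sphere with standard discs is \textit{parametrized} as follows. The discs are divided into in-discs, $i\in I$, and out-discs, $i\in I'$. An in-disc carries a map $j_i=e^{\mathrm{i}\beta_i}\alpha_i$ onto $D_0$, and an out-disc carries a map $j_i'=e^{\mathrm{i}\beta_i}/\alpha_i$ onto $D_0'$, where the $\beta_i$ are arbitrary angles. For out-discs we set $j_i=\theta\circ j_i'$. Then every $j_i$ is an isometry of $D_i$ onto $D_0$.

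Given a constant $Z_\ga$, we want an operator $A^{I'I}_\ga:\otimes_I\cH\to\otimes_{I'}\cH$ on the Hilbert tensor products such that for all $F_i\in\cS_{D_0}$
\begin{equation}\label{amp}
\Big(\otimes_{i\in I'}\nu F_i,\ A^{I'I}_\ga\,[\otimes_{i\in I}\nu F_i]\Big)
=Z_\ga\Big\langle\prod_{i\in I'}\overline{j_i^*F_i}\ \prod_{i\in I}j_i^*F_i\Big\rangle_\ga .
\end{equation}
In the notation of \cite{Dim06} the factors on the right are $\Phi({\cal J}_i'\Theta F_i)$ and $\Phi({\cal J}_iF_i)$. We show that this operator exists and is trace class, and that for a suitable $Z_\ga$ the operators compose.

\subsection{a Gaussian estimate}

Let $D_1,\dots,D_n$ be $d$-separated discs in a surface $M$. They also lie in the disjoint union of their doubles,
\[
M_0=\hat D_1\sqcup\dots\sqcup\hat D_n ,
\]
on whose components the fields are independent. Let $\ell_{i,k}$ be the functional $\ell_k$ on the boundary of $D_i$. Fix $N$, and consider the finite dimensional random vector
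\[
X=\big(\phi(\ell_{i,k})\big)_{1\le i\le n,\ |k|\le N}.
\]

\begin{lem}\label{key}
The vector $X$ has a Gaussian density $p$ for the field on $M$ and a Gaussian density $p_0$ for the field on $M_0$. For every $N$
\[
\int\frac{p(x)^2}{p_0(x)}\,dx\le K^{2n}.
\]
\end{lem}

\pr The map $\ell=(\ell_{i,k})$ takes $H^1(M)$ onto $\bbR^{n(2N+1)}$. So the covariance $\ell\ell^*$ of $X$ has an inverse $P$, and
\[
p(x)=\det(P/2\pi)^{1/2}e^{-x\cdot Px/2}.
\]
The solution of $\ell(u)=x$ of least norm is $u=\ell^*Px$, and hence
\[
x\cdot Px=\min\{E_M(u):\ \ell(u)=x\}.
\]
The same holds on $M_0$, with a matrix $P_0$. Define $x\cdot Lx$ as the corresponding minimum over $H^1(D_1\cup\dots\cup D_n)$. Let $a,b$ be the diagonal matrices with entries $a_k,b_k$. Then, as quadratic forms,
\begin{equation}\label{four}
P_0=2L,\qquad L\ge a,\qquad P\ge L+a,\qquad P\le2b .
\end{equation}
For the first, each half of $M_0$ contributes at least $x\cdot Lx$ to the energy, and the even extension of the minimizer gives equality. For the second, keep only the energy in the inner halves of the collars and use lemma \ref{collar}(1). For the third, keep the energy in the discs and in the outer halves of the collars, and use lemma \ref{collar}(1) on the latter. For the fourth, put the function of lemma \ref{collar}(2) on both halves of every collar and extend it by zero.

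From (\ref{four}) we have $P_0\ge2a$ and $2P-P_0\ge2a$. So the Gaussian integral converges, and since the determinant is monotone on positive matrices,
\[
\int\frac{p^2}{p_0}\,dx
=\frac{\det P}{\sqrt{\det P_0\,\det(2P-P_0)}}
\le\frac{\det 2b}{\det 2a}
=\prod_{|k|\le N}\coth^{2n}(d\om_k)\le K^{2n}.
\]
\done

\subsection{amplitudes}

\begin{thm}\label{main}
Let $\mu>0$ and let $D_1,\dots,D_n$ be $d$-separated discs in a surface $M$. There is a unique bounded linear functional $A$ on the Hilbert tensor product $\cH_{D_1}\otimes\dots\otimes\cH_{D_n}$ with
\[
A(\nu F_1\otimes\dots\otimes\nu F_n)=\ex{F_1\cdots F_n}_M,\qquad F_i\in\cS_{D_i}.
\]
Its norm is at most $K^n$. In particular the expectation depends only on the classes $\nu F_i$ and is bounded by $K^n\prod_i\|\nu F_i\|$.
\end{thm}

\pr Take a finite sum $F=\sum_r\prod_iF_{ri}$ with $F_{ri}\in\cS_{D_i}$, and let $\Psi=\sum_r\otimes_i\nu F_{ri}$. Such vectors are dense, so it is enough to show that $|\ex{F}_M|\le K^n\|\Psi\|$.

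Replace the $F_{ri}$ by $RF_{ri}$, one disc at a time. This changes neither $\ex{F}_M$, by lemma \ref{markov}, nor $\Psi$, by (\ref{rp}). Now all test functions are supported on the circles, and the claim reads
\[
|\ex{F}_M|^2\le K^{2n}\ex{|F|^2}_{M_0}.
\]
Gaussian moments are polynomials in the covariances, so both sides are continuous in the finitely many test functions occurring in $F$. Approximating these by finite combinations of the $\ell_{i,k}$, we may assume that $F$ is a polynomial in $X$ for some $N$. Then by the Schwarz inequality and lemma \ref{key}
\[
\Big|\int Fp\,dx\Big|^2\le\int\frac{p^2}{p_0}\,dx\int|F|^2p_0\,dx\le K^{2n}\ex{|F|^2}_{M_0}.
\]
\done

\begin{thm}\label{operator}
Let $\mu>0$ and let $(\bbC_\infty,\ga)$ be a parametrized sphere with $n$ discs. There is a unique bounded operator $A^{I'I}_\ga$ satisfying (\ref{amp}). It is Hilbert-Schmidt with
\[
\|A^{I'I}_\ga\|_{HS}\le|Z_\ga|\,K^n ,
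\]
and it is trace class.
\end{thm}

\pr The map $\nu F\mapsto\nu(j_i^*F)$ is unitary from $\cH$ to $\cH_{D_i}$, and $\nu F\mapsto\nu(\overline{j_i^*F})$ is anti-unitary. Hence by theorem \ref{main} the right side of (\ref{amp}) extends to a bounded sesquilinear form. Its matrix entries in product orthonormal bases are the values of $Z_\ga A$ on an orthonormal basis of $\otimes_i\cH_{D_i}$. Their absolute squares add up to $|Z_\ga|^2\|A\|^2$. This gives the operator and the bound. The argument applies equally to any separated discs in any surface.

For the trace class property we use it twice more. Let $D_+=\{|z|\le e^{d/2}\}$ with the metric $\ga_0$, and let $\cH_+,\nu_+,\Theta_+$ refer to this disc. In the double $\hat D_+$, the disc $D_0$ and the mirror image of $D_+$ are $d/5$-separated. Taking them as in-disc and out-disc gives a Hilbert-Schmidt operator $T:\cH\to\cH_+$ with
\[
(\nu_+G,T\nu F)=\ex{(\Theta_+G)\,F}_{\hat D_+}=(\nu_+G,\nu_+F).
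\]
Thus $T\nu F=\nu_+F$. Next, in $(\bbC_\infty,\ga)$ enlarge each in-disc to $j_i^{-1}(D_+)$. The discs are still $d/2$-separated, so the right side of (\ref{amp}) defines a Hilbert-Schmidt operator $A_+:\otimes_I\cH_+\to\otimes_{I'}\cH$. By (\ref{amp}) we have $A^{I'I}_\ga=A_+(\otimes_IT)$, a product of two Hilbert-Schmidt operators. \done

\subsection{sewing}

We now take the normalization of \cite{Dim06}. Write $\ex{\cdots}_0$ for $\ex{\cdots}_{\ga_0}$. For $\ga=\la\ga_0$ set
\[
g=\mu(\la-1),\qquad V=\tfrac12:\!\phi^2\!:(g),\qquad Z_\ga=\ex{e^{-V}}_0 .
\]
The Wick square is constructed in the appendix. The spaces $H^{\pm1}(\bbC_\infty)$ are the same for all metrics, up to equivalent norms. By conformal invariance of the Dirichlet integral, the energy for $\ga$ is the energy for $\ga_0$ plus $\int gu^2d\sigma_0$. So lemma \ref{wick} gives, for every polynomial $F$,
\begin{equation}\label{tilt}
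Z_\ga\ex{F}_\ga=\ex{Fe^{-V}}_0 .
\end{equation}

\begin{thm}\label{sew}
Let $\mu>0$. Let $(\bbC_\infty,\ga_1)$ be a parametrized sphere with in-discs $\{D_i\}_{i\in I}$ and the single out-disc $D_0'$. Let $(\bbC_\infty,\ga_2)$ be one with the single in-disc $D_0$ and out-discs $\{D_i\}_{i\in I'}$. Suppose $D_0'$ and $D_0$ have the identity parametrization. Let $\ga$ equal $\ga_1$ on $D_0$ and $\ga_2$ on $D_0'$. Then
\[
A^{I'1}_{\ga_2}\,A^{1I}_{\ga_1}=A^{I'I}_\ga .
\]
\end{thm}

\pr Let $g_1,g_2$ and $V_1,V_2$ belong to $\ga_1,\ga_2$. Then $g=g_1+g_2$, with $\supp g_1\subset D_0$ and $\supp g_2\subset D_0'$. By lemma \ref{wick}, $V=V_1+V_2$. Let $\Psi=\otimes_I\nu F_i$ and $\Psi'=\otimes_{I'}\nu F_i$, and put
\[
W_1=e^{-V_1}\prod_{i\in I}j_i^*F_i,\qquad W_2=e^{-V_2}\prod_{i\in I'}\overline{j_i^*F_i}.
\]
By lemma \ref{wick} and H\"older's inequality, $W_1$, $W_2$ and $W_1W_2$ are in $L^q$ for some $1<q\le2$. Also $W_1$ is $\Sigma_{D_0}$ measurable and $W_2$ is $\Sigma_{D_0'}$ measurable. Let $w_1,w_2\in L^q$ be their conditional expectations given $\Sigma_{C_0}$, for the metric $\ga_0$.

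Identify $\cH$ with $L^2(\Sigma_{C_0})$ as in section \ref{hilbert}. For $F\in\cS_{C_0}$, equations (\ref{amp}) and (\ref{tilt}) give
\[
(F,A^{1I}_{\ga_1}\Psi)=\ex{\bar FW_1}_0=\ex{\bar Fw_1}_0,\qquad
(\Psi',A^{I'1}_{\ga_2}F)=\ex{W_2F}_0=\ex{w_2F}_0 .
\]
Polynomials are dense in the dual of $L^q(\Sigma_{C_0})$, so $A^{1I}_{\ga_1}\Psi=w_1$ and $(A^{I'1}_{\ga_2})^*\Psi'=\bar w_2$. Now conditional independence, followed by (\ref{tilt}) and (\ref{amp}) for $\ga$, gives
\[
(\Psi',A^{I'1}_{\ga_2}A^{1I}_{\ga_1}\Psi)=\ex{w_2w_1}_0=\ex{W_2W_1}_0=(\Psi',A^{I'I}_\ga\Psi).
\]
The operators are bounded and such vectors span dense subspaces, so the identity follows. \done

\res
\begin{enumerate}
\item The bound $K^n$ depends only on the mass, the collar width and the number of discs. It does not involve the metric or the topology away from the collars.
\item In \cite{Dim06} the trace class property is derived from sewing, for the configurations of theorem \ref{sew}. Theorem \ref{operator} gives it for all configurations.
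\end{enumerate}

\appendix
\section{Wick squares}

This appendix is needed only for theorem \ref{sew}. The material is standard; compare \cite{GJ87} and the appendices of \cite{Dim06}.

We work on $(\bbC_\infty,\ga_0)$, with energy $E_0$ and area measure $\sigma_0$. Let $u_f\in H^1$ represent $f\in H^{-1}$. For a smooth real function $g$ put $v(u,u')=\int guu'\,d\sigma_0$. The variable $V=\frac12:\!\phi^2\!:(g)$ is characterized by two properties. It lies in the closed span in $L^2$ of the variables $\phi(f)\phi(h)-(f,h)_{-1}$, and
\begin{equation}\label{char}
\ex{V\phi(f)\phi(h)}_0=v(u_f,u_h).
\end{equation}
There is at most one such variable, so $V$ is additive in $g$.

\begin{lem}\label{wick}
Suppose $\mu+g>0$. Then $V$ exists and is $\Sigma_{\supp g}$ measurable, and $e^{-V}\in L^q$ for some $q>1$. If the measure is multiplied by $e^{-V}/\ex{e^{-V}}_0$, then $\phi$ becomes the Gaussian field with energy $E_0+v$.
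\end{lem}

\pr The eigenvalues of $-\Delta$ grow linearly by Weyl's law, so the inclusion $H^1\to H^{-1}$ is Hilbert-Schmidt. Multiplication by $g$ is bounded on $H^1$, so $v$ is a Hilbert-Schmidt form on $H^1$. Choose an orthonormal basis $\{u_j\}$ of $H^1$ with $v(u_i,u_j)=t_j\delta_{ij}$. Then $\sum t_j^2<\infty$, and $t_j>-1$ because $E_0+v$ is positive definite.

Let $f_j=E_0(u_j,\cdot)$. The $\xi_j=\phi(f_j)$ are independent standard Gaussians, so
\[
V_N=\tfrac12\sum_{j\le N}t_j(\xi_j^2-1)
\]
converges in $L^2$ and almost surely. The limit $V$ satisfies (\ref{char}), as one checks on the basis $\{f_j\}$. If $t_j\ne0$ then $f_j=t_j^{-1}v(u_j,\cdot)$ is supported in $\supp g$. This gives the measurability.

Since $t_j\to0$, there is $q>1$ with $\inf_jqt_j>-1$. Then
\[
\ex{e^{-qV_N}}_0=\prod_{j\le N}(1+qt_j)^{-1/2}e^{qt_j/2}
\]
is bounded in $N$, the factors being $1+O(t_j^2)$. Hence $e^{-V}\in L^q$ and $e^{-V_N}\to e^{-V}$ in $L^1$. With the normalized weight $e^{-V_N}$, the variables $\xi_1,\dots,\xi_N$ are independent centered Gaussians of variances $(1+t_j)^{-1}$. Letting $N\to\infty$, the same holds for all the $\xi_j$ with the weight $e^{-V}$. This covariance is the inner product of the $f_j$ dual to $E_0+v$. The $f_j$ span a dense subspace of $H^{-1}$, so the statement extends to all $\phi(f)$ by convergence in probability. \done

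\end{document}
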